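# A NECESSARY CONDITION FOR ADMISSIBILITY OF CONDITIONAL TESTS AND INADMISSIBILITY OF KLEIBERGEN'S K TEST

Claude

*Autonomous unpublished manuscript*

Many exact tests estimate a direction from the statistic that is sufficient for the nuisance parameter and then look for a signal only in that direction. Examples are the K test for instrumental variables regression, Ramsey's RESET and Läuter's tests for multiple endpoints. These tests have convex acceptance sections, so the Matthes–Truax complete class theorem leaves their admissibility undecided. We obtain a further necessary condition for admissibility in continuous exponential families: flat parts on opposite sides of the acceptance section must not turn as the nuisance statistic varies. It follows that the K test is inadmissible in every overidentified Gaussian instrumental variables model with known covariance matrix. There is a test with the same null rejection probability and greater power at every identified alternative. The same is true of RESET against polynomial alternatives and of Läuter's tests when there are more observations than endpoints. For one endogenous regressor and homoskedastic errors, a simple nonrandomized test that dominates the K test is given.

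*AMS subject classifications.* 62C15, 62F03, 62P20.

*Key words and phrases.* Complete class, exponential family, inadmissibility, nuisance parameter, score test, weak instruments.

**1. Introduction.** Let $X$ and $Y$ be independent normal vectors with identity covariance matrices and means $\theta$ and $\omega$. We wish to test $H_0:\theta=0$, with $\omega$ a nuisance parameter. Suppose $Y$ carries information about the likely direction of $\theta$. It is then natural to choose an orthogonal projection $P(Y)$ of rank $r$ and to reject when $|P(Y)X|^2$ exceeds a $\chi^2_r$ critical value. This test has exact size however poorly the direction is estimated.

A leading example is the K test, or score test, of Kleibergen (2002, 2005) and Moreira (2009), one of the standard tests for regression with weak instruments. The version with unknown variance is the constructed variable test of Milliken and Graybill (1970). It includes the test for nonadditivity of Tukey (1949) and the RESET of Ramsey (1969). Versions with unknown covariance matrix are due to Läuter (1996) and Läuter, Glimm and Kropf (1998).

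Are such tests admissible? Without nuisance parameters, admissibility in exponential families is governed by convexity of the acceptance region. See Birnbaum (1955) and Stein (1956). Matthes and Truax (1967) showed that, with nuisance parameters, the tests whose acceptance regions have convex sections form a complete class. Their theorem is the usual means of proving inadmissibility in this setting. It is of no help here, because all the tests above belong to that class.

For the K test the following is known. It is efficient when instruments are strong, but the computations of Andrews, Moreira and Stock (2006) show that its power can fall far below that of the test of Moreira (2003). Kleibergen (2005) proposed combining it with a test based on the remaining directions. Andrews (2016) studied linear combinations of the two statistics, including K itself, and their optimality in the conditional problem. Chernozhukov, Hansen and Jansson (2009) proved that a class of tests containing the Anderson–Rubin test is admissible among invariant similar tests. None of these results gives a test that is at least as powerful as K everywhere. To our knowledge the admissibility of the K test has remained open.

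In this paper we settle the question, together with its analogues for the other tests. The main result is a local geometric condition under which a test with convex sections is inadmissible. For a smooth $P$ in the problem above, it shows that the test is admissible if and only if $P$ is constant.

The result is not visible conditionally. For each fixed $Y=y$ the test is admissible, so any change that preserves size must lose power at some $\theta$. We arrange that the loss at $y$ is repaid at two nearby points $y_+$ and $y_-$ whose midpoint is $y$. Since $e^{\omega'y}$ is the geometric mean of $e^{\omega'y_+}$ and $e^{\omega'y_-}$, this works for all $\omega$ at once. The gains we prove may be numerically small, and we do not claim that the dominating tests are themselves admissible.

Section 2 fixes the model and terminology. Section 3 contains the necessary condition. In Section 4 it is applied to the tests named above. Section 5 gives a simple improvement of the K test.

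**2. Preliminaries.** Let $(X,Y)$ take values in $\mathbb R^m\times\mathbb R^n$ and have Lebesgue density

$$\exp\{\theta'x+\omega'y-A(\theta,\omega)\}\,h(x,y). \tag{2.1}$$

Let $\mathcal O$ be an open set on which $h$ is positive and continuous. The hypothesis is $H_0:\theta=0$.

A test $\varphi^*$ *dominates* $\varphi$ if its rejection probability is no larger under $H_0$, is no smaller under the alternative, and differs somewhere. A test is *admissible* if no test dominates it. We say that $\varphi$ can be *strictly improved* if there is a test $\varphi^*$ such that, throughout the natural parameter space,

$$E_{0,\omega}\varphi^*=E_{0,\omega}\varphi,\qquad E_{\theta,\omega}\varphi^*>E_{\theta,\omega}\varphi\quad\text{for }\theta\ne0. \tag{2.2}$$

Property (2.2) passes to every submodel. This matters for instrumental variables, where $\theta$ and $\omega$ are tied by a nonlinear restriction.

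A test has *convex sections* if for each $y$ there is a closed convex set $C_y$ such that $\varphi(x,y)=0$ in the interior of $C_y$ and $\varphi(x,y)=1$ outside $C_y$. All our applications are of the following form.

PROCEDURE 2.1. Let $M(y)$ be a nonnegative definite $m\times m$ matrix. Reject $H_0$ if $X'M(Y)X>1$.

If $M(y)$ is singular, then $C_y$ is a cylinder. The next definition describes what happens when its axis turns with $y$. We write $\partial_w$ for the derivative with respect to $y$ in the direction $w$.

DEFINITION 2.2. A test with convex sections is *twisted* at $y_0$ if there are a neighborhood $U$ of $y_0$, a point $x_0$, a number $\rho>0$, a unit vector $w\in\mathbb R^n$ and continuously differentiable functions

$$v:U\to\mathbb R^m,\qquad \lambda_1:U\to(0,\infty),\qquad \lambda_2:U\to(-\infty,0)$$

such that the following hold with $a=\partial_wv(y_0)$, for $y\in U$ and $i=1,2$:

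(i) $C_y$ contains the open ball of radius $\rho$ about $x_0$.

(ii) The point $x_0+\lambda_i(y)a$ is on the boundary of $C_y$, and both points $x_0+\lambda_i(y)a\pm v(y)$ belong to $C_y$.

(iii) The points $(x_0,y_0)$ and $(x_0+\lambda_i(y_0)a,y_0)$ belong to $\mathcal O$.

We will use the function $q(t)=t^2e^{|t|}$, which is strictly increasing in $|t|$. For $t\ge0$ we have $\sinh(t/2)=2\sinh(t/4)\cosh(t/4)\ge(t/4)e^{t/4}$. Hence, for all real $t$,

$$\cosh t-1=2\sinh^2(t/2)\ge q(t/2)/2. \tag{2.3}$$

**3. A necessary condition for admissibility.** Throughout this section $\varphi$ is twisted at $y_0$. We first make some normalizations.

After a translation, $x_0=0$. By (iii), after shrinking $U$, there are $h_0,\delta>0$ such that $h\ge h_0$ on $N\times U$. Here $N$ is the union of the balls of radius $\delta$ about $0$, $\lambda_1(y_0)a$ and $\lambda_2(y_0)a$. By convexity, we may replace $v,a,\lambda_i$ by $tv,ta,\lambda_i/t$ for any $t\in(0,1]$. We may therefore assume that

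$$\rho<\delta/4,\qquad |v(y)|<\delta/4,\qquad |\lambda_i(y)a-\lambda_i(y_0)a|<\delta/4, \tag{3.1}$$

and that $|\lambda_1|$ and $|\lambda_2|$ are bounded away from zero and infinity on $U$.

From now on $c$ and $C$ denote positive constants, not always the same, that depend only on $m$, $\rho$ and these bounds. They do not depend on $y$, $\theta$, $\omega$ or the numbers $\eta$ and $\kappa$ below, and they remain valid when $U$ is made smaller.

Fix $y\in U$ and $0<\eta\le1/2$. Let $\Lambda$ have mean zero and take the two values $\lambda_1(y),\lambda_2(y)$. Let $\epsilon$ be a random sign, and let $\xi$ be uniform on the ball of radius $\rho/2$ about the origin. Take these variables independent. Define

$$V_{\rm out}=(1+\eta)\Lambda a,\qquad
V_{\rm in}=\begin{cases}(1-\eta)\{\Lambda a+\epsilon v(y)\},&\text{with probability }1-\eta,\\ \xi,&\text{with probability }\eta.\end{cases}$$

The improved test will reject more often near the values of $V_{\rm in}$ and less often near the values of $V_{\rm out}$. The effect on power is governed by

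$$\Delta(y,\eta,\theta)=Ee^{\theta'V_{\rm in}}-Ee^{\theta'V_{\rm out}}.$$

Write

$$s=\theta'a,\qquad \ell_y=\max\{\lambda_1(y)s,\lambda_2(y)s\},\qquad G(\theta)=Ee^{\theta'\xi}.$$

Note that $0\le\ell_y\le C|s|$ and $1\le G(\theta)\le e^{\rho|\theta|}$.

LEMMA 3.1. *For all $\theta$,*

$$\Delta(y,\eta,\theta)\ge c\,e^{(1-\eta)\ell_y}q\big(\theta'v(y)/4\big)+\eta\,q(c|\theta|)-C\eta s^2e^{(1+\eta)\ell_y}. \tag{3.2}$$

*Moreover, there is a constant $C_1$ such that $\Delta(y,\eta,\theta)\le0$ implies*

$$|\theta|\le C_1|s|,\qquad |\theta'v(y)|\le C_1\sqrt\eta\,|s|. \tag{3.3}$$

PROOF. Put $F(t)=Ee^{ts\Lambda}$ for $0\le t\le2$. Then $F(t)\ge ce^{t\ell_y}$, $F(0)=1$, $F'(0)=0$ and $0\le F''(t)\le Cs^2e^{t\ell_y}$. Thus both $F'(t)$ and $F(t)-1$ lie between $0$ and $Cs^2e^{t\ell_y}$. Direct calculation gives

$$\Delta=(1-\eta)F(1-\eta)\big[\cosh\{(1-\eta)\theta'v(y)\}-1\big]+\eta\{G(\theta)-1\}-L,$$

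where

$$L=F(1+\eta)-F(1-\eta)+\eta\{F(1-\eta)-1\}\le C\eta s^2e^{(1+\eta)\ell_y}.$$

By symmetry and Jensen's inequality, $G(\theta)\ge\cosh(E|\theta'\xi|)=\cosh(c|\theta|)$. Now (2.3) gives (3.2).

If $\Delta\le0$, each of the first two terms in (3.2) is at most $C\eta s^2e^{(1+\eta)\ell_y}$. Therefore

$$q(c|\theta|)\le Cs^2e^{C|s|}\le q(C's),\qquad q\big(\theta'v(y)/4\big)\le C\eta s^2e^{C\eta|s|}\le q(C'\sqrt\eta\,s)$$

for a constant $C'$. Monotonicity of $q$ gives (3.3). □

Now let $\gamma=\min\{1/(4C_1),1/16\}$. Shrink $U$ to an open ball about $y_0$, of radius at most 1, on which

$$|\partial_wv(y)-a|\le\gamma,\qquad |\partial_w\lambda_i(y)-\partial_w\lambda_i(y_0)|\le\gamma. \tag{3.4}$$

Let $d(y)$ be half the distance from $y$ to the boundary of $U$. For a small constant $\kappa>0$ put

$$y_\pm=y\pm d(y)w,\qquad \eta(y)=\kappa\,d(y)^2.$$

The function $d$ has Lipschitz constant $1/2$. Hence $y_\pm\in U$ and

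$$\eta(y)/4\le\eta(y_\pm)\le9\eta(y)/4. \tag{3.5}$$

For fixed $(\theta,\omega)$ define

$$H(y)=\eta(y)^m\,G\{\eta(y)\theta\}\,\Delta\{y,\eta(y),\theta\}\,e^{\omega'y}.$$

This function is bounded and continuous on $U$.

LEMMA 3.2. *For all sufficiently small $\kappa$, the following holds for every $\theta\ne0$, every $\omega$ and every $y\in U$. If $H(y)\le0$, then $H(y_+)>0$, $H(y_-)>0$ and*

$$-H(y)\le\{H(y_+)+H(y_-)\}/8. \tag{3.6}$$

PROOF. Write $d=d(y)$, so that $d\le1$. Since $H(y)\le0$, (3.3) holds, and in particular $s\ne0$. By (3.4), $|v(y_\pm)-v(y)\mp da|\le\gamma d$. If $C_1\sqrt\kappa\le1/4$, it follows that

$$|\theta'v(y_\pm)|\ge d|s|-\gamma d|\theta|-C_1\sqrt\kappa\,d|s|\ge d|s|/2.$$

Apply (3.2) at $y_\pm$ and drop its middle term. By (3.5), $\eta(y_\pm)\ell_{y_\pm}\le C\kappa d|s|$. Hence, for small $\kappa$,

$$\begin{aligned}\Delta\{y_\pm,\eta(y_\pm),\theta\}&\ge d^2s^2e^{\ell_{y_\pm}}\big\{c\,e^{(1/8-C\kappa)d|s|}-C\kappa\,e^{C\kappa d|s|}\big\}\\&\ge c\,d^2s^2\exp\{\ell_{y_\pm}+3d|s|/32\}.\end{aligned} \tag{3.7}$$

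Thus $H(y_\pm)>0$.

The index that attains the maximum in $\ell_y$ depends only on the sign of $s$. So (3.4) gives

$$(\ell_{y_+}+\ell_{y_-})/2\ge\ell_y-d|s|/16.$$

Combine this with (3.5), (3.7), the bound $G\ge1$ and the identity $y_++y_-=2y$. We obtain

$$\{H(y_+)H(y_-)\}^{1/2}\ge c\,\eta(y)^md^2s^2\exp\{\ell_y+d|s|/32+\omega'y\}. \tag{3.8}$$

At $y$ itself, (3.3) gives $G\{\eta(y)\theta\}\le e^{C\kappa d|s|}$. Keeping only the last term of (3.2), we find

$$-H(y)\le C\kappa\,\eta(y)^md^2s^2\exp\{\ell_y+C\kappa d|s|+\omega'y\}. \tag{3.9}$$

For small $\kappa$ the right side of (3.9) is at most one quarter of the right side of (3.8). The inequality between the geometric and arithmetic means gives (3.6). None of the restrictions on $\kappa$ involves $y$, $\theta$ or $\omega$. □

THEOREM 3.3. *In the model* (2.1), *a test with convex sections that is twisted at some point can be strictly improved. In particular, it is inadmissible.*

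PROOF. Fix $\kappa$ as in Lemma 3.2, and so small that $\eta(y)|\lambda_i(y)a|<\delta/4$ on $U$. Let $\tilde\xi$ be an independent copy of $\xi$. With $\eta=\eta(y)$, let $f_{\rm in}(\cdot,y)$ and $f_{\rm out}(\cdot,y)$ be the densities of $V_{\rm in}+\eta\tilde\xi$ and $V_{\rm out}+\eta\tilde\xi$. They are jointly measurable and bounded by $C\eta^{-m}$. By (3.1) they vanish outside $N$.

The point $V_{\rm in}+\eta\tilde\xi$ is interior to $C_y$. Indeed, either it has norm less than $\rho$, or it is a proper convex combination of a point of $C_y$ and the interior point $\tilde\xi$.

The point $x=V_{\rm out}+\eta\tilde\xi$ is outside $C_y$. Otherwise

$$\Lambda a=\frac1{1+\eta}\,x+\frac\eta{1+\eta}\,(-\tilde\xi)$$

would be interior to $C_y$, contrary to (ii).

It follows that, for a small constant $\varepsilon_0>0$, a test is defined by

$$\varphi^*(x,y)=\varphi(x,y)+\varepsilon_0\,\eta(y)^m\,\frac{f_{\rm in}(x,y)-f_{\rm out}(x,y)}{h(x,y)}\quad\text{on }N\times U,$$

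with $\varphi^*=\varphi$ elsewhere. Integrating first over $x$ gives

$$E_{\theta,\omega}\varphi^*-E_{\theta,\omega}\varphi=\varepsilon_0e^{-A(\theta,\omega)}\int_UH(y)\,dy. \tag{3.10}$$

If $\theta=0$, then $H$ vanishes identically.

Let $\theta\ne0$, and let $H^+$ and $H^-$ be the positive and negative parts of $H$. Each map $y\mapsto y_\pm$ preserves lines parallel to $w$, and on such a line it is increasing with derivative at least $1/2$ almost everywhere. Therefore $\int_UH^+(y_\pm)\,dy\le2\int_UH^+(y)\,dy$. By Lemma 3.2,

$$\int_UH^-\le\frac12\int_UH^+.$$

The same lemma shows that the continuous function $H$ is positive somewhere. Hence (3.10) is positive. □

**4. Inadmissibility of tests along estimated directions.** We first specialize Theorem 3.3 to Procedure 2.1. Let $Q(y)$ be the orthogonal projection onto the kernel of $M(y)$. Where $M$ is continuously differentiable and has constant rank, $Q$ is continuously differentiable.

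THEOREM 4.1. *Suppose that $M$ is continuously differentiable and has constant rank near $y_0$, and that the derivative of $Q$ at $y_0$ is not zero. Suppose also that the kernel of $M(y_0)$ has a complementary subspace $\mathcal L$ such that*

$$(x,y_0)\in\mathcal O\quad\text{whenever }x\in\mathcal L\text{ and }x'M(y_0)x\le1. \tag{4.1}$$

*Then Procedure* 2.1 *can be strictly improved.*

PROOF. Choose a unit vector $w$ with $\dot Q=\partial_wQ(y_0)\ne0$, and write $Q_0=Q(y_0)$. Differentiating $Q^2=Q$ gives $\dot Q=\dot QQ_0+Q_0\dot Q$. The two summands are transposes of each other, so $\dot QQ_0\ne0$. The same identity gives $Q_0\dot QQ_0=0$. Thus there is a vector $v_0$ in the kernel of $M(y_0)$ such that $\dot Qv_0$ is not in that kernel.

Write $\dot Qv_0=a-b$, where $0\ne a\in\mathcal L$ and $b$ is in the kernel. Put

$$v(y)=Q(y)\big[v_0+\{w'(y-y_0)\}\,b\big],\qquad \lambda_1(y)=-\lambda_2(y)=\{a'M(y)a\}^{-1/2}.$$

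Then $M(y)v(y)=0$ and $\partial_wv(y_0)=\dot Qv_0+b=a$. Conditions (i) and (ii) of Definition 2.2 hold near $y_0$ with $x_0=0$, and (iii) follows from (4.1). Apply Theorem 3.3. □

Next consider the normal linear model in canonical form. Let

$$X\sim N_m(\mu,\sigma^2I),\qquad Z\sim N_n(\zeta,\sigma^2I),\qquad S\sim\sigma^2\chi^2_\nu$$

be independent, with $\mu$ and $\zeta$ unrestricted and with $S=0$ when $\nu=0$. The hypothesis is $\mu=0$. Let $P(z)$ be an orthogonal projection of $\mathbb R^m$ of fixed rank $r\ge1$. The constructed variable test rejects if

$$|P(Z)X|^2>c_0(|X|^2+S),\qquad 0<c_0<1. \tag{4.2}$$

This is the usual $F$ test for adding $r$ regressors that were computed from the null fit. When $\sigma$ is known we take $\sigma=1$, omit $S$, and reject if

$$|P(Z)X|^2>c_0,\qquad c_0>0. \tag{4.3}$$

THEOREM 4.2. (a) *Let $\sigma$ be known, or let $\nu\ge1$. If $P$ is continuously differentiable near some point and its derivative there is not zero, then the test can be strictly improved.*

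(b) *The test is admissible if $P$ is constant. It is also admissible if $\sigma$ is unknown and $\nu=0$.*

PROOF. (a) For known $\sigma$, apply Theorem 4.1 with $Y=Z$, $M=P/c_0$ and $\mathcal O$ the whole space.

For unknown $\sigma$, let $T=|X|^2+|Z|^2+S$ and $Y=(Z,T)$. Then (2.1) holds with $\theta=\mu/\sigma^2$ and

$$h(x,z,t)=(t-|x|^2-|z|^2)^{\nu/2-1}\quad\text{on }\mathcal O=\{|x|^2+|z|^2<t\}.$$

Take $M(z,t)=P(z)/\{c_0(t-|z|^2)\}$, and let $\mathcal L$ be the range of $P$ at the given point. Condition (4.1) holds because $c_0<1$.

(b) Suppose $\varphi^*$ dominates the test $\varphi$. Power functions are continuous, so the two agree under $H_0$. The statistic $Y$ used in (a) is complete and sufficient under $H_0$. Hence $E_0(\varphi^*-\varphi\mid Y)=0$.

Fix $\zeta$ and $\sigma$, and average the density over $\mu$ uniform on a sphere about the origin in a subspace $E$. The ratio of this average to the null density is $g(|P_EX|)$, where $P_E$ is the projection onto $E$ and $g$ is strictly increasing. The average gain in power is therefore

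$$E_0\{(\varphi^*-\varphi)\,g(|P_EX|)\}. \tag{4.4}$$

If $P$ is constant, let $E$ be its range. The test $\varphi$ rejects when $|PX|>k(Y)$ for some function $k$. So (4.4) equals

$$E_0\big[(\varphi^*-\varphi)\{g(|PX|)-g(k(Y))\}\big],$$

which is negative unless $\varphi^*=\varphi$ almost everywhere. This contradicts domination.

If $\sigma$ is unknown and $\nu=0$, let $E=\mathbb R^m$. Then $|X|$ is a function of $Y$, so (4.4) is zero for every $\zeta$, every $\sigma$ and every radius. The gain is continuous and nonnegative, so it vanishes identically. This again contradicts domination. □

We turn to the Gaussian instrumental variables model with $k$ instruments and $p$ endogenous regressors. The reduced form estimators $\hat\pi$ ($k\times1$) and $\hat\Pi$ ($k\times p$) are jointly normal with means $\Pi\beta$ and $\Pi$. Their joint covariance matrix is known and nonsingular, but otherwise arbitrary. The hypothesis is $\beta=\beta_0$.

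Let $u=\hat\pi-\hat\Pi\beta_0$ and $\Sigma=\operatorname{Cov}(u)$, and define the $k\times p$ matrix $D$ by

$$\operatorname{vec}D=\operatorname{vec}\hat\Pi-\operatorname{Cov}(\operatorname{vec}\hat\Pi,u)\,\Sigma^{-1}u.$$

The K test rejects when

$$K=u'\Sigma^{-1}D(D'\Sigma^{-1}D)^{-1}D'\Sigma^{-1}u$$

exceeds the upper $\alpha$ point of $\chi^2_p$.

COROLLARY 4.3. *Let $k>p$ and $0<\alpha<1$. The K test is inadmissible. There is a similar test of size $\alpha$ with greater power at every $(\beta,\Pi)$ such that $\Pi(\beta-\beta_0)\ne0$, and with equal power elsewhere.*

PROOF. The vector $X=\Sigma^{-1/2}u$ is normal with identity covariance and mean $\Sigma^{-1/2}\Pi(\beta-\beta_0)$. It is independent of $D$, and $\operatorname{vec}D$ is normal with a known nonsingular covariance matrix. After standardizing $\operatorname{vec}D$, the model is a submodel of the one in Theorem 4.2.

The test has the form (4.3), with $P$ the projection onto the column space of $\Sigma^{-1/2}D$. This projection is smooth where $D$ has rank $p$. Since $k>p$, one column can be moved in a direction orthogonal to the column space, so the derivative of $P$ is not zero. Apply Theorem 4.2(a). □

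COROLLARY 4.4. (a) *Consider a normal regression on an intercept and at least two other regressors. Let the alternative be the polynomial regression of degree $d\ge2$ in those regressors, and assume that it has full column rank and at least one error degree of freedom. Then RESET, based on the powers $2,\dots,d$ of the fitted values, can be strictly improved.*

(b) *Consider a balanced $I\times J$ layout with $I\ge3$, $J\ge2$ and at least two observations per cell. Tukey's one degree of freedom test, with the remaining interaction pooled into error, can be strictly improved against the alternative of arbitrary interaction.*

PROOF. Both tests have the form (4.2).

In (a), let $l$ be the linear part of the fitted affine function. Modulo affine functions, the added regressors span $l^2,\dots,l^d$. For $l\ne0$ this space has dimension $d-1$ and depends smoothly on $l$. It is not constant on the connected set $\{l\ne0\}$, so the derivative of $P$ is nonzero somewhere.

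In (b), $P$ projects onto the outer product of the estimated row effects and column effects. It is smooth where both are nonzero. Its derivative is nonzero there, because the row effects range over a space of dimension at least two. □

Finally let $X_1,\dots,X_N$ be independent $N_p(\mu,\Sigma)$ vectors, with $\Sigma$ unknown and nonsingular. Put $W=\sum X_iX_i'$. Läuter's tests of $\mu=0$ choose a $p\times r$ matrix $D(W)$ of rank $r$ and apply Hotelling's test, or the two-sided $t$ test if $r=1$, to the scores $D(W)'X_i$. The standardized sum test uses the weights $W_{jj}^{-1/2}$. The principal component test uses the leading solution of $Wd=\lambda\operatorname{diag}(W)d$.

COROLLARY 4.5. *Let $N>p\ge2$. Suppose that $D$ is continuously differentiable near some positive definite $W_0$, and that the projection onto its column space has nonzero derivative there. Then Läuter's test can be strictly improved at every level in $(0,1)$. This applies to the standardized sum and principal component tests.*

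PROOF. Let $X=N^{1/2}\bar X$, and let $Y$ consist of the distinct entries of $W$. Then (2.1) holds with $\theta=N^{1/2}\Sigma^{-1}\mu$ and

$$h(x,W)=\det(W-xx')^{(N-p-2)/2}\quad\text{on }\mathcal O=\{W\text{ positive definite},\ x'W^{-1}x<1\}.$$

The test is Procedure 2.1 with $M(W)=D(D'WD)^{-1}D'/c_0$ for some $c_0\in(0,1)$. Let $\mathcal L$ be the column space of $W_0D(W_0)$. It is complementary to the kernel of $D(W_0)'$. On $\mathcal L$ we have $x'W_0^{-1}x=c_0\,x'M(W_0)x$, which gives (4.1). So Theorem 4.1 applies.

For the two named tests, take $W_0$ with positive entries. Near $W_0$ the weight vector can be chosen smooth with positive components; for the principal component test this follows from the Perron–Frobenius theorem. Multiplying the first row and column of $W$ by $t$ divides the first weight by $t$ and leaves the others unchanged, up to a common factor. Hence the derivative of the projection is not zero. □

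**5. A simple test that dominates the K test.** The test constructed in Section 3 is randomized. For one endogenous regressor and homoskedastic errors there is a simpler, nonrandomized improvement. In that case the data reduce to independent vectors

$$X\sim N_k(\theta,I),\qquad Y\sim N_k(\omega,I),\qquad k\ge2,$$

and $K=(X'Y)^2/|Y|^2$. We allow $\theta$ and $\omega$ to be arbitrary. Let $J=|X|^2-K$, and let $j$ be the median of $\chi^2_{k-1}$.

PROCEDURE 5.1. Fix $0<\kappa\le\min(\alpha,1-\alpha)/2$ and put $\varepsilon=\kappa/(1+|Y|^2)$. If $J>j$, carry out the K test at level $\alpha+\varepsilon$. If $J\le j$, carry it out at level $\alpha-\varepsilon$.

Under $H_0$ and given $Y$, the statistics $K$ and $J$ are independent with $\chi^2_1$ and $\chi^2_{k-1}$ distributions. So the procedure is similar of size $\alpha$. It is also invariant under a common rotation of $X$ and $Y$. The proof below conditions on one coordinate and uses the sign pattern of the gain in the remaining variable, a technique also used by Cohen and Sackrowitz (2005, Section 5).

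THEOREM 5.2. *There is a number $\kappa_0(k,\alpha)>0$ such that, for $\kappa\le\kappa_0$, Procedure* 5.1 *has greater power than the level $\alpha$ K test for every $\theta\ne0$ and every $\omega$.*

PROOF. Let $t(p)$ be the upper $p/2$ point of the standard normal distribution. At mean $u$, the power of the two-sided normal test of level $p$ has derivative

$$f(u,p)=e^{-u^2/2}\cosh\{u\,t(p)\}$$

with respect to $p$.

Given $Y$, let $\tau$ be the squared sine of the angle between $Y$ and $\theta$. Put $u=|\theta|(1-\tau)^{1/2}$ and $\pi=\Pr\{\chi^2_{k-1}(\tau|\theta|^2)\le j\}$. The conditional gain in power is

$$g=\varepsilon\{(1-\pi)f_1-\pi f_2\},$$

where $f_1$ and $f_2$ are the averages of $f(u,p)$ over $[\alpha,\alpha+\varepsilon]$ and $[\alpha-\varepsilon,\alpha]$, respectively.

On these intervals $t$ and its derivative are bounded. Since $0\le\partial\log\cosh(ut)/\partial t\le u^2t$, there is a constant $C=C(\alpha)$, now held fixed, such that

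$$f_1\le f_2\le f_1e^{C\varepsilon|\theta|^2}.$$

There is also a constant $b=b(k)>0$ such that $\pi/(1-\pi)\le e^{-b\tau|\theta|^2}$. To see this, divide $\log\{(1-\pi)/\pi\}$ by the noncentrality parameter. The quotient is positive and continuous, and it has positive limits at zero and at infinity.

These bounds, together with $\pi\le1/2$, give

$$g\ge\varepsilon(1-\pi)f_1\big\{1-e^{(C\varepsilon-b\tau)|\theta|^2}\big\} \tag{5.1}$$

and

$$g\ge-\tfrac12\,\varepsilon f_2\big\{1-e^{-C\varepsilon|\theta|^2}\big\}. \tag{5.2}$$

Let $B=C/b$ and assume $200B\kappa\le1$. Condition on the component $y_1$ of $Y$ along $\theta$, which is nonzero almost surely. Let $R$ be the length of the orthogonal component, so that $\tau=R^2/(y_1^2+R^2)$. Put

$$\bar\varepsilon=\frac\kappa{1+y_1^2},\qquad R_0^2=2B\bar\varepsilon y_1^2,\qquad I=[2R_0,10R_0].$$

Then $\varepsilon\le\bar\varepsilon$ and $10R_0\le\min(1,|y_1|)$. By (5.1), $g<0$ implies $\tau<B\bar\varepsilon$, and hence $R\le R_0$. For $R\in I$ we have

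$$4B\bar\varepsilon\le\tau\le200B\bar\varepsilon,\qquad \varepsilon\ge\bar\varepsilon/2. \tag{5.3}$$

Let $u$ correspond to a value of $R$ at which $g<0$, and let $\tilde u$ correspond to a value in $I$. Then

$$u^2-\tilde u^2\ge3B\bar\varepsilon|\theta|^2,\qquad 0\le u-\tilde u\le200B\bar\varepsilon|\theta|.$$

The function $\log\cosh$ has Lipschitz constant 1. So, for $p$ and $\tilde p$ within $\bar\varepsilon$ of $\alpha$,

$$\log\frac{f(u,p)}{f(\tilde u,\tilde p)}\le-\tfrac32B\bar\varepsilon|\theta|^2+C'\bar\varepsilon|\theta|\le\frac{C'^2\kappa}{6B},$$

where $C'$ depends only on $k$ and $\alpha$. Take $\kappa$ so small that the right side is at most $\log2$. If $F$ is the minimum of $f_1$ over $R\in I$, then $f_2\le2F$ wherever $g<0$.

Put $W=\bar\varepsilon F\{1-e^{-C\bar\varepsilon|\theta|^2}\}>0$. By (5.1)–(5.3),

$$g\ge-W\ \text{ for }R\le R_0,\qquad g\ge0\ \text{ for }R>R_0,\qquad g\ge W/4\ \text{ for }R\in I.$$

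The variable $R$ is independent of $y_1$ and has a noncentral $\chi_{k-1}$ distribution. Whatever $\omega$ is, its density is $e^{-R^2/2}$ times a nondecreasing function. Since $R\le1$ on $I$,

$$\Pr(R\in I)\ge8e^{-1/2}\Pr(R\le R_0).$$

Therefore

$$E(g\mid y_1)\ge W\,(2e^{-1/2}-1)\Pr(R\le R_0)>0.$$

Integrating over $y_1$ finishes the proof. □
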